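\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\qed}{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\cl}{\underline{c}}
\newcommand{\cu}{\overline{c}}
\newcommand{\G}{{\cal G}}
\newcommand{\K}{{\cal K}}
\newcommand{\D}{{\cal D}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{\bf\Large Multiple Choice Optimal Stopping Characterizes\\
the Domains of Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A statistician sees $n$ i.i.d.\ variables with known distribution
function $F$ one at a time, may choose up to $k$ of them as they
appear, and pays the smallest one chosen. Let $V_n^k$ be the least
expected payment. The known limit theorems for $nF(V_n^k)$ assume that
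$F$ lies in an extreme value domain of attraction. We prove that this
assumption is necessary. For each $k$, including the prophet's case
$k=\infty$, the sequence $nF(V_n^k)$ has a finite positive limit if and
only if $F$ lies in a domain of attraction for the minimum, with index
in the range described below, and satisfies a moment condition. The
limit determines the index. For $k\ge2$ the moment condition asks only
that the upper tail have a moment of some positive order. We also
characterize the limit zero, and give a lower bound on the oscillation
of the sequence.
\end{abstract}

\section{Introduction}

Kennedy and Kertz (1991) found the asymptotic value of optimally
stopping an integrable i.i.d.\ sequence whose distribution is attracted
to an extreme value law. Assaf, Goldstein and Samuel-Cahn (2004)
considered a statistician who has two choices and pays the smaller of
the chosen values. Their main theorem concerns non-negative integrable
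variables for which $F(x)/x^\alpha$ has a finite positive limit as
$x\downarrow0$. It states that the optimal value $V_n^2$ satisfies
\begin{equation}\label{ags}
\lim_{n\to\infty}nF(V_n^2)=h^\alpha(b_\alpha),\qquad
h(y)=\left(\frac{y}{1+\alpha y/(\alpha+1)}\right)^{1/\alpha},
\end{equation}
where $b_\alpha$ is the positive root of
$\int_0^yh(u)du+(1/\alpha-y)h(y)=0$. They conjectured that slow
variation of $F(x)/x^\alpha$ is enough.

Sufficient conditions of this kind are now well understood. K\"uhne and
R\"uschendorf (2002) treat two choices in the domains of attraction by
Poisson approximation, and Faller and R\"uschendorf (2011) treat any
fixed number of choices. See also Assaf, Goldstein and Samuel-Cahn
(2006) and Goldstein and Samuel-Cahn (2006). The recent asymptotic
prophet inequalities of Livanos and Mehta (2024) and Kong and Murthy
(2026) likewise start from a domain of attraction. Here we make no such
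assumption, and find all the distributions for which a limit such as
(\ref{ags}) exists.

Let $X,X_1,\ldots,X_n$ be i.i.d.\ with distribution function $F$ on the
real line. We assume throughout that $EX^-<\infty$, since otherwise the
value is $-\infty$ or undefined. For $k\in\{1,2,\ldots,\infty\}$, a
$k$ choice rule decides whether to choose $X_i$ on the basis of
$X_1,\ldots,X_i$ and independent randomization, and chooses at most $k$
variables. Its loss is the smallest chosen value, or $+\infty$ if there
is none. The least expected loss, which is attained by backward
induction, is $V_n^k$. In particular $V_n^\infty=E\min_{i\le n}X_i$ is
the prophet value. We put $F(\infty)=1$, and use the moment condition
$$
(M_k):\qquad EX^+<\infty\ \ \mbox{if }k=1;\qquad
E(X^+)^r<\infty\mbox{ for some }r>0\ \ \mbox{if }k\ge2 .
$$

For $s,y>0$ let
$$
Q(s)=\inf\{x:F(x)\ge1-e^{-s}\},\qquad
\ph_\gamma(y)=\frac{y^\gamma-1}{\gamma},\qquad \ph_0(y)=\log y .
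$$
Write $F\in\D_\gamma$ if, for some positive function $\tilde a$,
\begin{equation}\label{doa}
\lim_{s\downarrow0}\frac{Q(sy)-Q(s)}{\tilde a(s)}=\ph_\gamma(y)
\quad\mbox{for all }y>0 .
\end{equation}
These are the domains of attraction for the minimum, $-\gamma$ being
the usual extreme value index of $-X$ (de Haan and Ferreira, 2006,
Chapter 1). For $\gamma=1/\alpha>0$, (\ref{doa}) means that $F$ has a
finite left endpoint $x_0$ and $F(x_0+x)=x^\alpha L(x)$ with $L$ slowly
varying at 0. The cases $\gamma=0$ and $\gamma<0$ are the Gumbel and
Fr\'echet types. Finally set
$$
\mu(s)=\int_0^s[Q(s)-Q(u)]\,du,\qquad a(s)=\mu(s)/s .
$$
The function $\mu$ is non-decreasing. It is positive unless $F$ has an
atom at its left endpoint. The following is our main theorem.

\begin{theorem}\label{main}
For each $k\in\{1,2,\ldots,\infty\}$ there is a continuous, strictly
increasing function $c_k$ from $(-1,\infty)$ onto $(0,\infty)$ such
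that the following hold for every $F$ with $EX^-<\infty$.

\noindent A. For every $\gamma>-1$,
$$
\lim_{n\to\infty}nF(V_n^k)=c_k(\gamma)\quad\mbox{if and only if}\quad
F\in\D_\gamma\mbox{ and $(M_k)$ holds.}
$$
\noindent B. $nF(V_n^k)\to0$ if and only if $\mu$ is positive and
slowly varying at $0$, and $(M_k)$ holds.
\end{theorem}

Because $c_k$ is onto, this accounts for every finite limit. The
constants are defined in (\ref{ck}), and must of course agree with
those in the works cited above. Thus
$$
c_1(\gamma)=1+\gamma,\qquad c_2(1/\alpha)=h^\alpha(b_\alpha),\qquad
c_\infty(\gamma)=\Gamma(1+\gamma)^{1/\gamma},
$$
and the others can be computed from the differential equations of
Faller and R\"uschendorf (2011). In particular we obtain the exact
range of validity of (\ref{ags}).

\begin{corollary}
Let $X\ge0$ and $F(x)>0$ for all $x>0$. Then (\ref{ags}) holds if and
only if $F(x)/x^\alpha$ is slowly varying at $0$ and $EX^r<\infty$ for
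some $r>0$.
\end{corollary}

Our second result applies when there need not be a limit. For $\mu>0$,
let $\gamma^*$ be the infimum of the $\theta$ for which there are
$C,s_0>0$ with
$$
a(t)/a(s)\le C(t/s)^\theta\quad\mbox{for }0<s\le t\le s_0 .
$$
Let $\gamma_*$ be the supremum of the $\theta$ for which the reverse
inequality holds for some $C,s_0>0$. These are the Matuszewska indices
of $a$, and $-1\le\gamma_*\le\gamma^*\le\infty$.

\begin{theorem}\label{osc}
The lower and upper limits of $nF(V_n^k)$ both lie in $(0,\infty)$ if
and only if $(M_k)$ holds and
$$
(R):\qquad \mu>0\quad\mbox{and}\quad-1<\gamma_*\le\gamma^*<\infty .
$$
In that case
\begin{equation}\label{oscineq}
\liminf_{n\to\infty}nF(V_n^k)\le c_k(\gamma_*)\le c_k(\gamma^*)\le
\limsup_{n\to\infty}nF(V_n^k).
\end{equation}
\end{theorem}

For integrable variables the `if' half of Theorem \ref{main}A is in
substance contained in the works cited above, and we do not claim it as
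new. The contributions here are the `only if' half, the exact moment
condition, part B and Theorem \ref{osc}. The converse is a Mercerian
theorem, in the spirit of the theorem of Drasin and Shea (1976) on
Mellin convolutions; see Bingham, Goldie and Teugels (1987, Chapter 5).
That theory concerns linear transforms with a fixed kernel. It does not
apply here, since for finite $k$ the optimal rule depends on $F$.

Section 2 gives the inequalities on which everything rests, and
explains the idea of the converse. Section 3 decides when $nF(V_n^k)$
is bounded and proves Theorem \ref{main}B. In Section 4 we prove a limit
theorem along subsequences which needs no domain of attraction. Section
5 constructs $c_k$ and proves sufficiency. Section 6 proves
(\ref{oscineq}) and necessity, and Section 7 contains further
consequences.

\section{The Fundamental Inequalities and Heuristics}

Fix $k$ and write $V_n=V_n^k$, which is non-increasing in $n$ and in
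$k$. With $\Lambda=-\log(1-F)$ we have
\begin{equation}\label{inv}
Q(s)\le x\quad\mbox{if and only if}\quad s\le\Lambda(x).
\end{equation}
The sequences $nF(V_n)$ and $n\Lambda(V_n)$ have the same limit points
in $[0,\infty]$. Let $\cl$ and $\cu$ be the smallest and the largest.
By (\ref{inv}), for fixed $z>0$ and all large $n$,
\begin{equation}\label{sand}
Q(z/n)\le V_n\ \mbox{ if }z<\cl,\qquad V_n<Q(z/n)\ \mbox{ if }z>\cu .
\end{equation}

We take $X_i=Q(\xi_i)$, where $\xi,\xi_1,\xi_2,\ldots$ are independent
standard exponential variables. Since $\xi_i$ can be generated from
$X_i$ by independent randomization, rules may be allowed to observe the
$\xi_i$.

\begin{lemma}\label{finite}
$V_n<\infty$ for all large $n$ if and only if $(M_k)$ holds.
\end{lemma}
\pf For $k=1$ this follows from $V_1=EX$ and $V_{n+1}=E[X\wedge V_n]$.
Let $k\ge2$. If $V_n<\infty$ then $E\min_{i\le n}X_i<\infty$. Hence
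$x(1-F(x))^n$ is bounded for $x>0$, and $E(X^+)^r<\infty$ for $r<1/n$.

Conversely let $E(X^+)^r<\infty$, where we may take $r<1$. For $x\ge0$,
$$
g(x):=E[X^+\wedge x]\le x^{1-r}E(X^+)^r .
$$
The $j$th iterate of $g$ therefore satisfies
$g_j(x)\le C_jx^{(1-r)^j}$. Choose $X_1$, and then use one more choice
optimally on $j$ further observations. This gives
$V_{j+1}\le Eg_j(X_1^+)$, which is finite once $(1-r)^j\le r$. \qed

If $(M_k)$ fails, or if $F$ has an atom at its left endpoint, then
$F(V_n)$ is bounded away from zero and $nF(V_n)\to\infty$. In the
second case $F$ belongs to no $\D_\gamma$. Both theorems are therefore
true in these cases, and {\em from here to the end of Section 6 we
assume $(M_k)$ and $\mu>0$.}

\begin{lemma}
For $0<s<t$ and $m,n\ge1$,
\begin{gather}
s[Q(t)-Q(s)]\le\mu(t)-\mu(s)\le t[Q(t)-Q(s)],\label{mu}\\
V_n\ge Q(s)-n\mu(s)+e^{-nt}[Q(t)-Q(s)],\label{low}\\
V_{n+m}-Q(s)\le e^{-ns}[V_m-Q(s)-n\mu(s)].\label{up}
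\end{gather}
\end{lemma}
\pf The identity
$\mu(t)-\mu(s)=s[Q(t)-Q(s)]+\int_s^t[Q(t)-Q(u)]du$ gives (\ref{mu}).
For (\ref{low}), compare with the prophet:
$$
V_n-Q(s)\ge\int_0^\infty[Q(u)-Q(s)]ne^{-nu}du,
$$
and split the integral at $s$ and $t$.

For (\ref{up}), choose the first $i\le n$ with $\xi_i\le s$. With
probability $e^{-ns}$ there is none, and we then play optimally on the
last $m$ observations. The value $\xi_i$ chosen in the first stage has
subprobability density $\sum_{i=0}^{n-1}e^{-is-u}\ge ne^{-ns}$ at
$u\in(0,s)$, where $Q(u)-Q(s)\le0$. \qed

We now describe the idea of the converse; nothing in this paragraph is
used later. Suppose $nF(V_n)\to c$, and let $q$ be a limit of
magnifications of $Q$ at 0. Then $q$ should satisfy
$$
q(ct)=\min_YEq(tY)\quad\mbox{for all }t>0,
$$
where $Y$ runs over the scaled values that a $k$ choice rule can
select. One solution is $\ph_\gamma$, where $c=c_k(\gamma)$. A maximum
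principle for second differences shows that $q$ is a concave function
of $\ph_\gamma$. If this concave function were not affine, then by
Jensen's inequality the rule which is optimal for $\ph_\gamma$ would
beat the minimum above. So every such $q$ is an affine function of
$\ph_\gamma$, and this is (\ref{doa}).

\section{Preliminary Lemmas}

Let $D=\limsup_{s\downarrow0}\mu(2s)/\mu(s)\in[1,\infty]$. Since $\mu$
is monotone, $\gamma^*<\infty$ is equivalent to $D<\infty$, and slow
variation of $\mu$ is equivalent to $D=1$. Similarly, $\gamma_*>-1$ if
and only if $\limsup_{s\downarrow0}\mu(s/\lambda)/\mu(s)<1$ for some
$\lambda>1$.

\begin{lemma}\label{bdd}
A. We have $\cu\le4(D-1)$ and $D-1\le2\cu e^{2\cu}$.

\noindent B. If $\cu<\infty$, then $\cl>0$ if and only if
$\gamma_*>-1$.
\end{lemma}
\pf For the first inequality let $D<D'<\infty$ and $z>D'-1$, and put
$$
d_n=\frac{V_n-Q(2z/n)}{a(2z/n)} .
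$$
For small $s$ we have $a(2s)\le D'a(s)/2\le e^za(s)$, and
$Q(2s)-Q(s)\le(D'-1)a(s)$ by (\ref{mu}). Apply (\ref{up}) with $m=n$
and $s=z/n$. For some $n_0$ with $d_{n_0}<\infty$ we get
$$
d_{2n}\le d_n^+-e^{-z}(z-D'+1)\quad\mbox{for }n\ge n_0 .
$$
Hence $d_n<0$ for $n=2^jn_0$ and all large $j$. By monotonicity
$V_n<Q(4z/n)$ for all large $n$, so $\cu\le4z$ by (\ref{inv}).

In the rest of the proof let $\cu<z<\infty$. For small $s$ put
$n=\lceil z/s\rceil$, so that $ns\to z$ as $s\downarrow0$ and
$V_n<Q(s)$. Taking $t=2s$ in (\ref{low}) and (\ref{mu}),
$$
\mu(2s)-\mu(s)\le2s[Q(2s)-Q(s)]\le2ns\,e^{2ns}\mu(s),
$$
which completes A.

If $\cl>0$, take $\lambda>2z/\cl$. Then $V_{2n}\ge Q(s/\lambda)$ for
small $s$. By (\ref{mu}), and (\ref{up}) with $m=n$,
$$
\mu(s)-\mu(s/\lambda)\ge\frac s\lambda[Q(s)-V_{2n}]
\ge\frac{ns}{\lambda}e^{-ns}\mu(s),
$$
so $\gamma_*>-1$. Conversely, if $\gamma_*>-1$ there is $\eps\in(0,1)$
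with $\mu(1/n)\ge(1+e)\mu(\eps/n)$ for all large $n$. Then (\ref{low})
and (\ref{mu}), with $s=\eps/n$ and $t=1/n$, give $V_n\ge Q(\eps/n)$.
Hence $\cl\ge\eps$. \qed

Lemma \ref{bdd} proves Theorem \ref{main}B and the first assertion of
Theorem \ref{osc}. We turn to the magnifications
$$
q_s(y)=\frac{Q(sy)-Q(s)}{a(s)},\qquad y>0 .
$$
They are non-decreasing, with $q_s(1)=0$ and $\int_0^1q_s(y)dy=-1$. A
finite, non-decreasing, left continuous function $q$ on $(0,\infty)$ is
called a {\em tangent} if $q_{s_j}\to q$ at the continuity points of
$q$, for some $s_j\to0$. Let $\K$ be the set of tangents.

\begin{lemma}\label{tangent}
Assume $(R)$. Every sequence $s_j\to0$ has a subsequence along which
$q_{s_j}$ converges to a tangent. Convergence to a tangent holds also in
$L^1(0,K)$ for every $K<\infty$. Every tangent satisfies
\begin{equation}\label{growth}
q(2y)\le(D+1)q(y)+D\quad\mbox{for }y>1 .
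\end{equation}
Moreover there is $\kappa>1$ such that, for all small $s$,
\begin{equation}\label{incr}
a(s)/2\le Q(s)-Q(s/\kappa)\le\kappa a(s).
\end{equation}
\end{lemma}
\pf Take $\beta\in(0,1)$ with $-\beta<\gamma_*$. For $u\le s$ and $s$
small, (\ref{mu}) gives
$Q(u)-Q(u/2)\le2a(u)\le C(s/u)^\beta a(s)$. Summing over $u=2^{-i}s$
yields $|q_s(y)|\le C'y^{-\beta}$ for $y\le1$. For fixed $y>1$,
(\ref{mu}) gives $q_s(y)\le\mu(sy)/\mu(s)$, which is bounded as
$s\downarrow0$. Helly's theorem and dominated convergence now give the
first two claims.

For fixed $y>1$ and small $s$, two applications of (\ref{mu}) give
$$
Q(2sy)-Q(sy)\le Da(sy)\le D[a(s)+Q(sy)-Q(s)],
$$
and (\ref{growth}) follows. Finally, choose $\kappa$ with
$\mu(s/\kappa)\le\mu(s)/2$ for small $s$. Then (\ref{incr}) follows
from (\ref{mu}). \qed

\section{Convergence of Scaled Values}

Apply a $k$ choice rule to $\xi_1,\ldots,\xi_n$, and let $Y$ be the
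smallest of the chosen numbers $n\xi_i$, with $Y=\infty$ if nothing is
chosen. Let $\G_n$ be the set of all laws of such $Y$ on the compact
space $[0,\infty]$. Let $\G$ be the set of weak limits of sequences
$G_j\in\G_{n_j}$ with $n_j\to\infty$. The set $\G$ is non-empty and
compact. It depends on $k$ but not on $F$.

\begin{lemma}\label{laws}
Every $G$ in $\G_n$ or $\G$ has a density bounded by $1$ on
$[0,\infty)$, and satisfies $G([y,\infty])\ge e^{-y}$. Every $G\in\G$
is the limit of a full sequence $G_n\in\G_n$, $n\ge1$.
\end{lemma}
\pf For $A\subset[0,\infty)$ we have
$P(Y\in A)\le nP(n\xi\in A)\le|A|$. Also $Y\ge n\min_i\xi_i$, which is
standard exponential. Both bounds pass to weak limits.

For the last claim we use a familiar embedding, as in Gnedin (1996).
Take a unit rate Poisson process on $(0,1]\times(0,\infty)$ and cut the
time axis $(0,1]$ into $n$ equal parts. The heights $Z_i$ of the lowest
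points in the resulting $n$-strips are distributed as the $n\xi_i$. The
times of these points are independent of their heights, so a randomized
rule may be allowed to see them. Do the same with $n'$ in place of $n$.

Fix $K$ and call a point low if its height is at most $K$. Put
$\tilde Z_i=Z_i$ if $Z_i\le K$, and $\tilde Z_i=K+n\xi_i'$ otherwise,
where the $\xi_i'$ are new independent standard exponentials. Then
$(\tilde Z_i)$ has the law of $(Z_i)$.

Given a rule $\pi$ for $n$ observations, define a rule $\pi'$ for $n'$
observations as follows. Suppose $\pi'$ sees a low point, lying in the
$i$th $n$-strip. It computes $\tilde Z_1,\ldots,\tilde Z_i$ as though
the low points it has seen were the only ones. It chooses the current
point if it has a choice left and $\pi$, run on these numbers, chooses
the last of them.

If no strip of either partition contains two low points, the
computation is correct, and $\pi'$ chooses the same low points as $\pi$
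does on $(\tilde Z_i)$. The two values of $Y\wedge K$ thus differ with
probability at most $K^2/(2n)+K^2/(2n')$. In the Prokhorov metric on the
compact space $[0,\infty]$, truncation at $K$ moves any law by at most
some $\eps_K$, where $\eps_K\to0$ as $K\to\infty$. Letting
$n=n_j\to\infty$, we see that each $G\in\G$ lies within
$2\eps_K+K^2/(2n')$ of $\G_{n'}$. Let $n'\to\infty$ and then
$K\to\infty$. \qed

For $p$ non-decreasing on $(0,\infty)$ and integrable near 0, put
$p(\infty)=\lim_{y\to\infty}p(y)$ and
$$
T(p)=\inf_{G\in\G}\int p\,dG .
$$
Then $T$ is monotone, and $T(A+Bp)=A+BT(p)$ for constants $A$ and
$B>0$.

\begin{lemma}\label{lsc}
Let $p_j$ and $p$ be non-decreasing, with $p_j\to p$ in $L^1(0,K)$ for
every $K$. Let $G_j\to G$ be laws on $[0,\infty]$ with densities bounded
by $1$ on $[0,\infty)$. Then at each continuity point $K$ of $p$,
$$
\int p_j(y\wedge K)\,dG_j(y)\to\int p(y\wedge K)\,dG(y).
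$$
Consequently $\liminf\int p_j\,dG_j\ge\int p\,dG$, the infimum $T(p)$
is attained, and $\liminf T(p_j)\ge T(p)$.
\end{lemma}
\pf By monotonicity $p_j(K)\to p(K)$. Replacing $p_j$ by $p$ on the
left costs at most $\int_0^K|p_j-p|+|p_j(K)-p(K)|$, which tends to 0.
Next approximate $p(\cdot\wedge K)$ in $L^1(0,K)$ by continuous
functions on $[0,\infty]$ equal to $p(K)$ on $[K,\infty]$, and use weak
convergence. The other claims follow by letting $K\to\infty$ and using
the compactness of $\G$. \qed

\begin{theorem}\label{conv}
Assume $(R)$, let $s_j\to0$ and $q_{s_j}\to q\in\K$, and put
$v(t)=T(q(t\,\cdot))$. Then $v$ is finite and continuous on
$(0,\infty)$. Whenever $n_js_j\to1/t\in(0,\infty)$,
$$
W_j:=\frac{V_{n_j}-Q(s_j)}{a(s_j)}\to v(t),
$$
and every limit point of the laws of $Y$ under optimal rules for
$V_{n_j}$ attains $T(q(t\,\cdot))$. Moreover
\begin{equation}\label{between}
q(\cl t-)\le v(t)\le q(\cu t+).
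\end{equation}
If $G\in\G$, $0<\eps<1$, $K>\cu/\eps$ and $q$ is continuous at $tK$,
then
\begin{equation}\label{trunc}
v(t)\le\int q\Big(t\Big(\frac{y}{1-\eps}\wedge K\Big)\Big)dG(y).
\end{equation}
\end{theorem}
\pf By Lemma \ref{bdd}, $0<\cl\le\cu<\infty$. Put
\begin{equation}\label{pj}
p_j(y)=\frac{Q(y/n_j)-Q(s_j)}{a(s_j)},\qquad p(y)=q(ty).
\end{equation}
By Lemma \ref{tangent}, $p_j\to p$ in $L^1(0,K)$ for every $K$. If
$G_j$ is the law of $Y$ under an optimal rule, then
$W_j=\int p_j\,dG_j$ for large $j$. Along any subsequence on which
$G_j\to G'$, Lemma \ref{lsc} gives
\begin{equation}\label{liminf}
\liminf W_j\ge\int p\,dG'\ge T(p).
\end{equation}

Now let $G,\eps,K$ be as in (\ref{trunc}). Write $n=n_j$,
$m=\lceil\eps n\rceil$ and $n'=n-m$. By (\ref{sand}), $V_m\le Q(K/n)$
for large $j$. By Lemma \ref{laws} there are rules for the first $n'$
observations whose laws $H_j$ converge to $G$. Follow these rules, but
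omit every choice with $n\xi_i>K$. If nothing has been chosen, play
optimally on the last $m$ observations. This shows that
$W_j\le\int p_j((ny/n')\wedge K)\,dH_j(y)$. By Lemma \ref{lsc}, applied
to the laws of $nY/n'$,
\begin{equation}\label{limsup}
\limsup W_j\le\int p\Big(\frac y{1-\eps}\wedge K\Big)dG(y)<\infty .
\end{equation}

In particular $T(p)<\infty$. Take $G$ attaining $T(p)$. By
(\ref{growth}), $p(2\,\cdot)$ is $G$-integrable. As $G$ has no atoms in
$[0,\infty)$, dominated convergence gives
$\int p(y/(1-\eps))dG(y)\to T(p)$ as $\eps\downarrow0$. Hence
$W_j\to T(p)$. The claim about limit points now follows from
(\ref{liminf}), inequality (\ref{trunc}) from (\ref{limsup}), and
(\ref{between}) from (\ref{sand}).

Finally let $t_i\to t$. Choose $j_i\uparrow\infty$ and integers $m_i$
such that $|m_is_{j_i}-1/t_i|<1/i$ and
$[V_{m_i}-Q(s_{j_i})]/a(s_{j_i})$ is within $1/i$ of $v(t_i)$. This
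ratio tends to $v(t)$ by what has been proved, so $v(t_i)\to v(t)$.
\qed

\section{The Family $\ph_\gamma$}

Let $\gamma>-1$ and consider first $X=\ph_\gamma(\xi)$, so that
$Q=\ph_\gamma$. This variable is integrable, and
$$
a(s)=\frac{s^\gamma}{1+\gamma},\qquad D=2^{1+\gamma},\qquad
q_s=(1+\gamma)\ph_\gamma .
$$
So Theorem \ref{conv} applies. By (\ref{between}) and Lemma \ref{bdd}
there is a unique number $c_k(\gamma)$ with
\begin{equation}\label{ck}
\ph_\gamma(c_k(\gamma))=T(\ph_\gamma),\qquad
0<c_k(\gamma)\le4(2^{1+\gamma}-1).
\end{equation}
That is, $c_k(\gamma)$ is the least power mean $(EY^\gamma)^{1/\gamma}$
of a law in $\G$. Since
$\ph_\gamma(ty)=t^\gamma\ph_\gamma(y)+\ph_\gamma(t)$, any law
$G_\gamma$ attaining $T(\ph_\gamma)$ satisfies
\begin{equation}\label{scale}
T(\ph_\gamma(t\,\cdot))=\int\ph_\gamma(ty)\,dG_\gamma(y)
=\ph_\gamma(tc_k(\gamma))\quad\mbox{for all }t>0 .
\end{equation}

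\begin{lemma}\label{homeo}
The function $c_k$ is continuous and strictly increasing, and maps
$(-1,\infty)$ onto $(0,\infty)$.
\end{lemma}
\pf Let $\gamma<\theta$. The law $G_\theta$ has no finite atoms, and by
(\ref{ck}) it is not concentrated at $\infty$. Since $\ph_\gamma$ is a
strictly concave increasing function of $\ph_\theta$, Jensen's
inequality gives
$$
T(\ph_\gamma)\le\int\ph_\gamma\,dG_\theta<\ph_\gamma(c_k(\theta)).
$$
Thus $c_k(\gamma)<c_k(\theta)$.

By Lemma \ref{lsc}, $\theta\mapsto T(\ph_\theta)$ is lower
semicontinuous. Apply (\ref{trunc}) to $Q=\ph_\theta$, with $t=1$,
$G=G_\gamma$ and $K=2^{\gamma+4}/\eps$. By Lemma \ref{bdd} this $K$ is
admissible for all $\theta\in(-1,\gamma+1]$. Lemma \ref{lsc} and
(\ref{scale}) then give
$$
\limsup_{\theta\to\gamma}T(\ph_\theta)\le
\ph_\gamma\big(c_k(\gamma)/(1-\eps)\big).
$$
Letting $\eps\downarrow0$ shows that $T(\ph_\theta)$, and hence
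$c_k(\theta)$, is continuous.

By (\ref{ck}), $c_k(\gamma)\to0$ as $\gamma\downarrow-1$. By Lemma
\ref{laws} every law in $\G$ is stochastically at least as large as
that of $\xi$. Hence $c_k(\gamma)\ge\Gamma(1+\gamma)^{1/\gamma}$, which
tends to infinity with $\gamma$. \qed

\noindent{\bf Proof of Theorem \ref{main}A, sufficiency:} Let
(\ref{doa}) hold with $\gamma>-1$. We use two standard facts (de Haan
and Ferreira, 2006, Appendix B.2). The function $\tilde a$ is regularly
varying at 0 with index $\gamma$. For any $\beta>\max(-\gamma,0)$, the
ratio in (\ref{doa}) is at most $Cy^{-\beta}$ in absolute value, for
$y\le1$ and all small $s$.

Taking $\beta<1$, dominated convergence gives
$a(s)/\tilde a(s)\to-\int_0^1\ph_\gamma=1/(1+\gamma)$. So $(R)$ holds
and $q_s\to(1+\gamma)\ph_\gamma$. By Theorem \ref{conv}, for every
$z>0$,
$$
\frac{V_n-Q(z/n)}{a(1/n)}\to
(1+\gamma)[\ph_\gamma(c_k(\gamma))-\ph_\gamma(z)].
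$$
The limit has the sign of $c_k(\gamma)-z$. By (\ref{inv}),
$n\Lambda(V_n)\to c_k(\gamma)$. \qed

\section{The Converse for General Distributions}

We first complete the proof of Theorem \ref{osc}. The points $s_j$
constructed below play the part of the P\'olya peaks of the linear
theory (Bingham, Goldie and Teugels, 1987, Section 2.5).

\medskip
\noindent{\bf Proof of (\ref{oscineq}):} Assume $(R)$. Fix
$\theta\in(-1,\gamma^*)$ and put $\sigma(s)=a(s)/s^\theta$. By $(R)$,
$\sigma(sy)/\sigma(s)$ stays bounded away from 0 and $\infty$ as
$s\downarrow0$, uniformly for $y$ in compact subsets of $(0,\infty)$.
By the definition of $\gamma^*$ there are $u_j<u_j'\to0$ with
$\sigma(u_j')/\sigma(u_j)\to\infty$, and necessarily
$u_j'/u_j\to\infty$. Put
$$
B_j=\sqrt{\sigma(u_j)\sigma(u_j')},\qquad S_j=Q-B_j\ph_\theta .
$$
With $\omega=-\ph_\theta(1/\kappa)>0$, (\ref{incr}) gives, for small
$s$,
\begin{equation}\label{S}
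\frac{\sigma(s)}{2B_j}-\omega\le
\frac{S_j(s)-S_j(s/\kappa)}{B_js^\theta}\le
\frac{\kappa\sigma(s)}{B_j}-\omega .
\end{equation}

Choose $s_j\in I_j=[u_j,u_j']$ at which $S_j$ is within
$j^{-1}B_j\min_{s\in I_j}s^\theta$ of its infimum over $I_j$. Suppose
$s_j<\kappa u_j$ along a subsequence. Then $\kappa s_j\in I_j$ for large
$j$ and $\sigma(\kappa s_j)/B_j\to0$, so (\ref{S}) at $s=\kappa s_j$
contradicts the choice of $s_j$. Thus $s_j/\kappa\in I_j$ for large
$j$, and (\ref{S}) at $s=s_j$ shows that $\sigma(s_j)/B_j$ is bounded
above. It follows that $u_j'/s_j\to\infty$. Now (\ref{S}) at
$s=\kappa s_j$ shows that $\sigma(s_j)/B_j$ is bounded away from 0, and
therefore $s_j/u_j\to\infty$.

Pass to a subsequence with $B_j/\sigma(s_j)\to B\in(0,\infty)$ and
$q_{s_j}\to q\in\K$. For fixed $y$ and large $j$ we have $s_jy\in I_j$,
so that
$$
q_{s_j}(y)\ge\frac{B_j}{\sigma(s_j)}\,[\ph_\theta(y)-1/j].
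$$
Hence $q\ge B\ph_\theta$. For $t<1/\cu$, (\ref{scale}) and
(\ref{between}) give
$$
B\ph_\theta(tc_k(\theta))\le T(q(t\,\cdot))\le q(\cu t+)\le0 .
$$
So $c_k(\theta)\le\cu$, and letting $\theta\uparrow\gamma^*$ gives
$c_k(\gamma^*)\le\cu$.

For the other inequality take $\theta>\gamma_*$, and $u_j<u_j'\to0$ with
$\sigma(u_j')/\sigma(u_j)\to0$. Let $s_j$ maximize $S_j$ over $I_j$ up
to the same error. The same three uses of (\ref{S}), with its two sides
exchanged, show in turn that $s_j\ge\kappa u_j$ for large $j$, that
$\sigma(s_j)/B_j$ is bounded away from 0, and that it is bounded above.
As before $u_j'/s_j\to\infty$ and $s_j/u_j\to\infty$, and we obtain a
tangent with $q\le B\ph_\theta$. For $t>1/\cl$,
$$
0\le q(\cl t-)\le T(q(t\,\cdot))\le B\ph_\theta(tc_k(\theta)).
$$
So $\cl\le c_k(\theta)$, and we let $\theta\downarrow\gamma_*$. \qed

{\em For the rest of this section suppose that
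$nF(V_n)\to c\in(0,\infty)$.} By Lemma \ref{homeo}, $c=c_k(\gamma)$ for
a unique $\gamma>-1$. By Theorem \ref{osc}, $(R)$ holds and
$\gamma_*=\gamma^*=\gamma$. This is weaker than $F\in\D_\gamma$ (see
Remark \ref{periodic}), and it remains to identify the tangents.

\begin{lemma}\label{K}
Each $q\in\K$ is continuous and strictly increasing, has $q(1)=0$ and
$\int_0^1q=-1$, and satisfies
\begin{equation}\label{bellman}
q(ct)=T(q(t\,\cdot))\quad\mbox{for all }t>0 .
\end{equation}
If $q_{s_j}\to q$ with $s_j\to0$, then for $t>0$
\begin{equation}\label{aq}
\frac{a(ts_j)}{a(s_j)}\to a_q(t):=\frac1t\int_0^t[q(t)-q(y)]dy>0,
\quad\mbox{and}\quad\frac{q(t\,\cdot)-q(t)}{a_q(t)}\in\K .
\end{equation}
The set $\K$ is compact under locally uniform convergence.
\end{lemma}
\pf By (\ref{between}), the monotone function $q(ct)$ agrees at all its
continuity points with the continuous function $v(t)$. So $q$ is
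continuous and (\ref{bellman}) holds. It follows that $q_{s_j}\to q$
locally uniformly, as well as in $L^1(0,K)$. This gives the two
normalizations and the limit in (\ref{aq}), which is positive by $(R)$.
The last function in (\ref{aq}) is the limit of $q_{ts_j}$.

Let $0<y'<y$. Use (\ref{up}) with $s=ys_j$, $m\sim c/(ys_j)$ and
$n+m\sim c/(y's_j)$, so that $ns\to\tau=c(y/y'-1)>0$. Divide by
$a(s_j)$. By Theorem \ref{conv} and (\ref{bellman}), the limit is
$$
q(y')-q(y)\le-\tau e^{-\tau}a_q(y)<0 .
$$

Finally, given a sequence $q^{(i)}\in\K$, choose $s_i<1/i$ with
$|q_{s_i}-q^{(i)}|<1/i$ on $[1/i,i]$. A subsequence of $q_{s_i}$
converges locally uniformly to a tangent, and so does the corresponding
subsequence of $q^{(i)}$. \qed

\begin{lemma}\label{support}
For each $q\in\K$, $T(q)$ is attained by some $G\in\G$ whose support
contains an interval $[0,\delta]$ with $\delta>0$.
\end{lemma}
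\pf Let $q_{s_j}\to q$ and $n=n_j=\lceil1/s_j\rceil$, and let $p_j$ be
as in (\ref{pj}). Let $G_j$ be the law of $Y$ under an optimal rule for
$V_n$. Along a subsequence $G_j\to G$, and $G$ attains $T(q)$ by Theorem
\ref{conv}. Since $T(q)=q(c)<q(\infty)$, there are $K,\rho>0$ with
$G([0,K))>2\rho K$. The same then holds for $G_j$ when $j$ is large.

Let $C_i$ be the event that the rule still has a choice when $X_i$
arrives. It is independent of $\xi_i$, so
$$
2\rho K<P(Y<K)\le\sum_{i=1}^nP(C_i,\ n\xi_i<K)
\le\frac Kn\sum_{i=1}^nP(C_i).
$$
Let $A_i=C_i\cap\{n\xi_l>\rho\mbox{ for all }l<i\}$. Then
$P(A_i)\ge P(C_i)-\rho$, and hence $\sum_iP(A_i)\ge\rho n$.

As $q$ is strictly increasing, there is $\delta\in(0,\rho)$ with
$q(\delta)<Eq(\rho\wedge\xi)$. For large $j$ we then have
$p_j(\delta)<Ep_j(\rho\wedge\xi)$. Consider the event
$A_i\cap\{n\xi_i\le\delta\}$. On it, choosing $X_i$ makes the scaled
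loss $p_j(Y)$ at most $p_j(\delta)$. Passing $X_i$ makes its conditional
expectation at least $Ep_j(\rho\wedge\xi)$, even if all later
observations could be chosen. So on this event the optimal rule almost
surely chooses $X_i$.

With conditional probability at least $e^{-\delta}$, all later $n\xi_l$
exceed $\delta$, and then $Y=n\xi_i$. The resulting events are disjoint
for different $i$. For a closed interval $J\subset[0,\delta]$ we
conclude that
$$
G_j(J)\ge\sum_{i=1}^nP(A_i)P(n\xi_i\in J)e^{-\delta}
\ge\rho e^{-2\delta}|J| .
$$
This bound passes to $G$. \qed

The next lemma is the key step. It uses the principle that second
differences of a solution of a concave, translation invariant equation
are subsolutions of the linearized equation. We borrow this idea from
the Evans--Krylov theory of Bellman equations; see Caffarelli and
Cabr\'e (1995). No result of that theory is needed.

\begin{lemma}\label{second}
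For all $q\in\K$, $\lambda>1$ and $y>0$,
\begin{equation}\label{sec}
q(\lambda y)-q(y)\le\lambda^\gamma[q(y)-q(y/\lambda)].
\end{equation}
\end{lemma}
\pf Fix $\lambda$ and put
$$
R_q(y)=\frac{q(\lambda y)-q(y)}{q(y)-q(y/\lambda)} .
$$
By Lemma \ref{K}, $R_q(1)$ attains a finite maximum $M>0$ over $\K$. By
the invariance in (\ref{aq}), $R_q(y)\le M$ for all $q\in\K$ and all
$y$, and some $q\in\K$ has $R_q(c)=M$. We must show that
$M\le\lambda^\gamma$.

For this $q$, the continuous function
$$
w(y)=(1+M)q(y)-q(\lambda y)-Mq(y/\lambda)
$$
is non-negative and vanishes at $c$. Take $G$ from Lemma \ref{support}.
Each term of $w$ is $G$-integrable by (\ref{growth}). If $G$ has an atom
at $\infty$, then $q(\infty)<\infty$ and $w(\infty)=0$. By
(\ref{bellman}), $\int q(ty)dG(y)\ge q(ct)$ for all $t$, with equality
at $t=1$. Therefore
$$
\int w\,dG\le(1+M)q(c)-q(\lambda c)-Mq(c/\lambda)=w(c)=0 .
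$$
So $w$ vanishes on $(0,\delta]$.

Put $y_i=\delta\lambda^{-i}$. We have shown that $q(y_i)-q(y_{i+1})$ is
a constant multiple of $M^{-i}$. Take an integer $l$ with
$\lambda^l\ge\kappa$. By (\ref{incr}) and (\ref{aq}),
$$
a_q(y_i)\le2[q(y_i)-q(y_{i+l})]=CM^{-i}.
$$
On the other hand, for every $\theta>\gamma^*=\gamma$, the definition of
$\gamma^*$ and (\ref{aq}) give $a_q(y)\ge C'y^\theta$ for $y\le1$, with
$C'>0$. Letting $i\to\infty$ gives $M\le\lambda^\theta$, and we let
$\theta\downarrow\gamma$. \qed

\noindent{\bf Proof of Theorem \ref{main}A, necessity:} Let $q\in\K$
and write $q=f\circ\ph_\gamma$. The function $f$ is continuous and
increasing on the range of $\ph_\gamma$. Since $\ph_\gamma$ satisfies
(\ref{sec}) with equality, Lemma \ref{second} says that the graph of $f$
at $\ph_\gamma(y)$ lies on or above its chord over
$[\ph_\gamma(y/\lambda),\ph_\gamma(\lambda y)]$. Every chord has this
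form. Hence $f$ is concave: if it fell below some chord, a maximal open
interval on which it lies strictly below that chord would violate the
property. When $\ph_\gamma(\infty)<\infty$, concavity lets us extend $f$
continuously to that point.

Let $Y$ have law $G_\gamma$, fix $t>0$, and let $\ell\ge f$ be a
supporting line of $f$ at $\ph_\gamma(ct)$. By (\ref{bellman}) and
(\ref{scale}),
$$
q(ct)\le Ef(\ph_\gamma(tY))\le E\ell(\ph_\gamma(tY))
=\ell(\ph_\gamma(ct))=q(ct).
$$
Thus the non-negative convex function $\ell-f$ vanishes at
$\ph_\gamma(ct)$, and almost surely at $\ph_\gamma(tY)$. By Lemma
\ref{laws}, $P(Y\ge y)>0$ for every $y$. Hence $f=\ell$ on
$[\ph_\gamma(ct),\ph_\gamma(\infty))$.

As $t>0$ was arbitrary, $f$ is affine. The normalizations $q(1)=0$ and
$\int_0^1q=-1$ then force $q=(1+\gamma)\ph_\gamma$. So there is only one
tangent, and by Lemma \ref{tangent},
$q_s\to(1+\gamma)\ph_\gamma$ as $s\downarrow0$. This is (\ref{doa}).
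\qed

\section{Consequences and Additional Remarks}

\begin{corollary}
Suppose that $nF(V_n^k)$ has a finite positive limit for one value of
$k\in\{1,2,\ldots,\infty\}$. Then for some $\gamma>-1$,
$$
\lim_{n\to\infty}\ \sup_{2\le k\le\infty}|nF(V_n^k)-c_k(\gamma)|=0 .
$$
If $EX^+<\infty$, the supremum may include $k=1$.
\end{corollary}
\pf By Theorem \ref{main}, $F\in\D_\gamma$ for some $\gamma>-1$, and
convergence holds for each $k$ in question. As $F(V_n^k)$ is monotone
in $k$, it suffices to show that
$\limsup_{k\to\infty}c_k(\gamma)\le c_\infty(\gamma)$.

Fix $\eps\in(0,1)$ and $K=2^{\gamma+4}/\eps$. Consider the rule which
chooses the first $k$ observations with $n\xi_i\le K$. By Markov's
inequality, its value of $Y\wedge K$ differs from the prophet's with
probability at most $K/k$. Use a limit law of this rule in
(\ref{trunc}), with $Q=\ph_\gamma$ and $t=1$, and let $k\to\infty$. By
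Lemma \ref{lsc},
$$
\limsup_{k\to\infty}\ph_\gamma(c_k(\gamma))\le
E\ph_\gamma\big(\xi/(1-\eps)\big)
=\ph_\gamma\big(c_\infty(\gamma)/(1-\eps)\big).
$$
Now let $\eps\downarrow0$. \qed

\begin{remark}
A second choice changes the class of distributions for which there is a
limit. Let $F(x)=1-(1+x)^{-\beta}$ for $x\ge0$, with $0<\beta\le1$. Then
$V_n^1=\infty$ for every $n$, while $nF(V_n^2)\to c_2(1)=1.165\ldots$,
the same limit as for the uniform distribution. Further choices, and even
the prophet's foresight, do not enlarge the class.
\end{remark}

\begin{remark}\label{periodic}
Let $X\ge0$ be bounded, with $F(x)=x^\alpha\exp(\eps\sin\log x)$ for
small $x>0$, where $0<\eps<\alpha$. Here $a(s)$ is of exact order
$s^{1/\alpha}$, so $\gamma_*=\gamma^*=1/\alpha$, but $F$ is not
regularly varying. For every $k$, the lower and upper limits of
$nF(V_n^k)$ are therefore finite, positive and different. So the outer
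inequalities in (\ref{oscineq}), which are equalities for
$F\in\D_\gamma$, are not both equalities in general.
\end{remark}

\begin{remark}
Replacing $X$ by $-X$ gives the results for maximization. If
$EX^+<\infty$ and $\tilde V_n^k$ is the greatest expected maximum of $k$
choices, then $nP(X\ge\tilde V_n^k)$ has a finite positive limit if and
only if $-X$ satisfies $(M_k)$ and $F$ is in a domain of attraction for
the maximum with extreme value index less than $1$.
\end{remark}

\begin{remark}
Lemmas \ref{finite} and \ref{bdd} say exactly when $nF(V_n^k)$ is
unbounded. We have not characterized when it tends to infinity, and the
compactness arguments above give no rate of convergence.
\end{remark}

\section*{Bibliography}
\begin{enumerate}
\item Assaf, D., Goldstein, L. and Samuel-Cahn, E. (2004). Two choice
optimal stopping. {\em Adv. Appl. Prob.}, {\bf 36}, pp. 1116--1147.
arXiv:math/0510242.

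\item Assaf, D., Goldstein, L. and Samuel-Cahn, E. (2006). Maximizing
expected value with two stage stopping rules. In {\em Random Walk,
Sequential Analysis and Related Topics}, World Scientific, pp. 3--27.

\item Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). {\em Regular
Variation.} Cambridge University Press.

\item Caffarelli, L.A. and Cabr\'e, X. (1995). {\em Fully Nonlinear
Elliptic Equations.} American Mathematical Society.

\item de Haan, L. and Ferreira, A. (2006). {\em Extreme Value Theory: An
Introduction.} Springer.

\item Drasin, D. and Shea, D.F. (1976). Convolution inequalities,
regular variation and exceptional sets. {\em J. Analyse Math.},
{\bf 29}, pp. 232--293.

\item Faller, A. and R\"uschendorf, L. (2011). On approximative
solutions of multistopping problems. {\em Ann. Appl. Prob.}, {\bf 21},
pp. 1965--1993.

\item Gnedin, A.V. (1996). On the full information best-choice problem.
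{\em J. Appl. Prob.}, {\bf 33}, pp. 678--687.

\item Goldstein, L. and Samuel-Cahn, E. (2006). Optimal two-choice
stopping on an exponential sequence. {\em Sequential Analysis},
{\bf 25}, pp. 351--363.

\item Kennedy, D.P. and Kertz, R.P. (1991). The asymptotic behavior of
the reward sequence in the optimal stopping of i.i.d.\ random variables.
{\em Ann. Prob.}, {\bf 19}, pp. 329--341.

\item Kong, J. and Murthy, K. (2026). Multiunit i.i.d.\ prophet
inequalities via extreme value asymptotics. arXiv:2602.18756.

\item K\"uhne, R. and R\"uschendorf, L. (2002). On optimal two-stopping
problems. In {\em Limit Theorems in Probability and Statistics II},
J\'anos Bolyai Mathematical Society, pp. 261--271.

\item Livanos, V. and Mehta, R. (2024). Minimization i.i.d.\ prophet
inequality via extreme value theory: a unified approach.
arXiv:2411.19851.
\end{enumerate}
\end{document}
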